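# The Hilbert $L$-matrix: Štampach's conjecture and the critical parameter on $\ell^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_\nu=\big(1/(\max(m,n)+\nu)\big)_{m,n\ge0}$. We determine the number of eigenvalues of $L_\nu$ on $\ell^2$ for every negative non-integer $\nu$. This proves a conjecture of Štampach, with a correction at its three threshold points. We also find all real $\nu$ with $\|L_\nu\|_2=4$. On $\ell^p$, the identity $\|L_\nu\|_p=p^2/(p-1)$ was known for $\nu\ge1$. We prove it for $\nu\ge\nu_0\approx0.349$, the largest positive range valid for all $p$, and we find the asymptotics of the critical parameter as $p\to1$ and $p\to\infty$.

## 1. Known and new results

Throughout, $\nu\in\mathbb R\setminus\{0,-1,-2,\dots\}$, $1<p<\infty$ and $q=p/(p-1)$, so that $pq=p^2/(p-1)$. We write $\|\cdot\|_p$ for vector and operator norms on $\ell^p(\mathbb N_0)$. All sequences are real. The digamma function is $\psi$, and $\gamma$ is Euler's constant.

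### Known results

Bouthat and Mashreghi [1] proved that $\|L_\nu\|_2=4$ for $\nu\ge1/2$. Štampach [4] then carried out a spectral analysis of $L_\nu$. At the spectral edge, his characteristic function is
$$\chi(\nu)=\frac{\Gamma(\nu)\Gamma(\nu+1)}{2\sqrt\pi}\sum_{k\ge0}\frac{(\nu-1)_k(\nu+1)_k(1/2)_k}{k!\,\Gamma(\nu+k+1/2)^2},$$
denoted $\chi(0;\nu)$ in [4]. We use the following results of that paper.

**(S1)** The spectrum of $L_\nu$ on $\ell^2$ is simple. It consists of the absolutely continuous part $[0,4]$ and finitely many eigenvalues, all outside $[0,4]$.

**(S2)** The function $\chi$ has a unique positive zero $\nu_0\approx0.349086$, and $\chi>0$ on $[1/2,\infty)$. For $\nu\ge\nu_0$ there is no eigenvalue. For $0<\nu<\nu_0$ there is exactly one, and it exceeds $4$.

For $\nu<0$, it was known that the number of eigenvalues is finite and that at least one is negative. Conjecture 1 of [4] asserts that exactly one is negative, and that there are numbers $-2<\nu_3<\nu_2<-1<\nu_1<0$ such that:

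- for $\nu\in(\nu_3,\nu_2)\cup(\nu_1,0)$ there is no further eigenvalue;
- for all other $\nu<0$ there is exactly one further eigenvalue, and it exceeds $4$.

The numerical values reported in [4] are $\nu_1\approx-0.43215$, $\nu_2\approx-1.1426$ and $\nu_3\approx-1.33742$. The sequel [5] concerns finite sections of $L_\nu$.

For general $p$, Bouthat and Mashreghi [2] proved that
$$\|L_\nu\|_p=pq\qquad(\nu\ge1).\tag{1}$$
They asked for the critical parameter
$$\kappa(p)=\inf\{\nu>0:\|L_\nu\|_p=pq\},$$
for which (1) gives $\kappa(p)\le1$. By (S1) and (S2), $\kappa(2)=\nu_0$. I know of no later progress on the conjecture, or on $\kappa(p)$ for $p\neq2$.

### New results

**Theorem A.** *The function $\chi$ has exactly three negative zeros, and they satisfy*
$$-\tfrac32<\nu_3<-\tfrac54<\nu_2<-1,\qquad-\tfrac12<\nu_1<-\tfrac25.$$
*Moreover, the following hold on $\ell^2$.*

1. *For $\nu<0$, $L_\nu$ has exactly one negative eigenvalue $\lambda_-(\nu)$.*
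2. *For $\nu\in[\nu_3,\nu_2]\cup[\nu_1,0)$ it has no other eigenvalue. For every other $\nu<0$ it has exactly one other eigenvalue $\lambda_+(\nu)$, and $\lambda_+(\nu)>4$. The second case occurs if and only if $\chi(\nu)<0$.*
3. *There is $\nu_*\in(-\frac13,-\frac14)$ such that $\|L_\nu\|_2=4$ if and only if $\nu\in[\nu_1,\nu_*]\cup[\nu_0,\infty)$.*
4. *Uniformly over all non-integer $\nu<-2$,*
$$\lambda_\pm(\nu)=\pm\frac{\pi\sqrt{|\nu|+1/4}}{|\sin\pi\nu|}+\frac\pi2\cot\pi\nu-\log|\nu|+O(1).$$

So the conjecture is true, except that the thresholds $\nu_1,\nu_2,\nu_3$ themselves belong to the one-eigenvalue case.

**Theorem B.**

1. *For all $\nu>0$ and $1<p<\infty$,*
$$pq\le\|L_\nu\|_p\le\frac{pq}{4}\|L_\nu\|_2.$$
*Hence, for $\nu>0$, the identity $\|L_\nu\|_p=pq$ holds for all $p$ if and only if $\nu\ge\nu_0$.*
2. *For every $p\ne2$, $\kappa(p)=\kappa(q)<\nu_0$.*
3. *As $P=\max(p,q)\to\infty$,*
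$$-\psi(\kappa(p))=\log P+1+O(P^{-1/2}).$$
*In particular, $1/\kappa(p)=\log P+1-\gamma+O(1/\log P)$.*

We do not obtain a closed formula for $\kappa(p)$ at a fixed $p\ne2$. No proof below relies on machine computation.

## 2. A variational continued fraction

Put
$$w(x)=\frac1{x(x+1)},\qquad c(x)=2-\frac{w(x)}4.$$
Note that $w(-1-x)=w(x)$. For sequences $f,g$, write $F_n=f_0+\dots+f_n$ and $G_n=g_0+\dots+g_n$, with $F_n=0$ for $n<0$. Since $\sum_{k\ge n}w(k+\nu)=1/(n+\nu)$, we have
$$(L_\nu f)_n=\sum_{k\ge n}w(k+\nu)F_k,\qquad\langle g,L_\nu f\rangle=\sum_{n\ge0}w(n+\nu)F_nG_n.\tag{2}$$
By Hardy's inequality, these sums converge absolutely for $f\in\ell^p$ and $g\in\ell^q$, and $\nu\mapsto L_\nu$ is norm continuous.

We need two more properties of $\chi$ from [4]. First, for $x>0$,
$$\chi(x)=\frac{\Gamma(x+1)}{2\Gamma(x+1/2)}\,{}_3F_2\big(-\tfrac12,\tfrac12,\tfrac32;1,x+\tfrac12;1\big),$$
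so $\chi(x)\sim\sqrt x/2$ as $x\to\infty$. Second, $\chi(x)=x(x-1)(\phi(x-1)-\phi(x))$, where $\phi(x)=\phi_0(0;x)$ in the notation of [4] satisfies
$$x(x-1)\big(\phi(x)-\phi(x-1)\big)+x(x+1)\big(\phi(x)-\phi(x+1)\big)=\tfrac14\phi(x).$$
This says that $\chi(x+1)-\chi(x)=\phi(x)/4$. Taking one more difference gives
$$\chi(x)+\chi(x+2)=c(x)\chi(x+1)\qquad(x\ne0,-1,-2,\dots).\tag{3}$$

For $x>0$ and finitely supported $v=(v_k)_{k\ge0}$, define
$$E_x(v)=\sum_{k\ge0}\Big[\tfrac14w(x+k)v_{k+1}^2-(v_{k+1}-v_k)^2\Big].$$
For $N\ge1$, set
$$\rho_N(x)=1+\sup\{E_x(v):v_0=1,\ v_k=0\text{ for }k\ge N\}.$$
Then $0=\rho_1\le\rho_2\le\cdots$. Let $\rho=\lim_N\rho_N$. The value $+\infty$ is allowed.

When $v_0=1$, we have
$$1+E_x(v)=2v_1-(c(x)-1)v_1^2+E_{x+1}(v_1,v_2,\dots).$$
Maximizing first over $v_2,v_3,\dots$ and then over $v_1$ gives
$$\rho_{N+1}(x)=\frac1{c(x)-\rho_N(x+1)},\qquad\rho(x)=\frac1{c(x)-\rho(x+1)}.\tag{4}$$
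Here a fraction means $+\infty$ if its denominator is not positive.

The next lemma is a form of the classical Riccati comparison argument for difference equations.

**Lemma 1.** *Let $x>0$ and $r_0,r_1,\ldots>0$.*

*(a) If $r_{k+1}+1/r_k\le c(x+k)$ for all $k$, then $\rho(x)\le r_0$.*

*(b) If $r_{k+1}+1/r_k\ge c(x+k)$ for all $k$, and $u_k:=r_0\cdots r_{k-1}=O(\sqrt k)$, then $\rho(x)\ge r_0$.*

*Proof.* (a) Induction on $N$ in (4) gives $\rho_N(x+k)\le r_k$ for all $k$.

(b) Suppose $\rho(x)<r_0$. By (4), all $\rho(x+k)$ are then finite and positive. The differences $d_k=r_k-\rho(x+k)$ satisfy, inductively,
$$d_{k+1}\ge\frac1{\rho(x+k)}-\frac1{r_k}=\frac{d_k}{r_k(r_k-d_k)}>0.$$
Therefore
$$0<\frac1{d_{k+1}u_{k+1}^2}\le\frac1{d_ku_k^2}-\frac1{u_ku_{k+1}}.$$
This is impossible, because $\sum1/(u_ku_{k+1})=\infty$. ∎

For $r(x)=1+\frac1{2(x-b)}$ one computes
$$2-r(x+1)-\frac1{r(x)}=\frac1{4(x-b+\frac12)(x-b+1)}.$$
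Apply Lemma 1 to $r_k=r(x+k)$, using $b=\frac14$ in part (b) and $b=\frac13$ in part (a). This gives
$$\rho(x)\ge1+\frac2{4x-1}\quad(x>\tfrac14),\qquad\rho(x)\le1+\frac3{6x-2}\quad(x\ge\tfrac23).\tag{5}$$
Combining (4) and (5), we obtain
$$\begin{aligned}\rho(\tfrac25)&\le\big(\tfrac{87}{56}-\tfrac{47}{32}\big)^{-1}<\infty,&\rho(\tfrac12)&\ge\big(\tfrac53-\tfrac75\big)^{-1}=\tfrac{15}4,\\ \rho(\tfrac35)&\le\big(\tfrac{167}{96}-\tfrac{53}{38}\big)^{-1}<3,&\rho(\tfrac34)&\le\tfrac{11}5.\end{aligned}\tag{6}$$

For $x\ge1/2$, both parts of Lemma 1 apply to $r_k=\chi(x+k+1)/\chi(x+k)$, so $\rho(x)=\chi(x+1)/\chi(x)$. Using this at $x+1$ in (3), we get
$$\chi(x)=\big(c(x)-\rho(x+1)\big)\chi(x+1)\qquad(x>0).\tag{7}$$
Thus, for $x>0$, $\rho(x)$ is finite if and only if $\chi(x)>0$, and in that case $\rho(x)=\chi(x+1)/\chi(x)$.

**Lemma 2.** *The function $H(x)=\rho(x)-1-\frac1{4x}$ is nonnegative, nonincreasing and convex on $(0,\infty)$. In particular, $\rho$ is greater than $1$, nonincreasing, finite on $[\frac25,\infty)$ and continuous on $(\frac25,\infty)$.*

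*Proof.* Let $v_0=1$ and $h_k=v_{k+1}-v_k$. Then $h$ ranges over the finitely supported sequences with sum $-1$, which are dense in $\ell^2$. The partial sums of $e_0+h$ are $v_{k+1}$. So (2) gives
$$\rho(x)-1=\sup_{h\in\ell^2}\Big\{\tfrac14\langle e_0+h,L_x(e_0+h)\rangle-\|h\|_2^2\Big\}.\tag{8}$$
The entries of $L_x$ are positive, so we may restrict to $h\ge0$. Hence
$$H(x)=\sup_{h\ge0}\Big\{\tfrac12\langle h,L_xe_0\rangle+\tfrac14\langle h,L_xh\rangle-\|h\|_2^2\Big\}.$$
Each expression in braces is convex and nonincreasing in $x$, and $h=0$ gives the value $0$. The remaining assertions follow from this and (6). ∎

## 3. Proof of Theorem A

Write $\nu=t-N$ with $N\ge1$ an integer and $0<t<1$, and put $s=1-t$.

### 3.1. The negative eigenvalue

Exactly one weight in (2) is negative, namely $w(N-1+\nu)=-1/(st)$. So $\langle f,L_\nu f\rangle$ is nonnegative on the hyperplane $F_{N-1}=0$, and it is negative at $f=e_{N-1}-e_N$. By (S1), there is exactly one negative eigenvalue. This proves part 1.

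### 3.2. At most one eigenvalue exceeds 4

Let $\mathcal F$ be the space of finitely supported sequences with sum zero, which is dense in $\ell^2$. Put
$$Q(f)=\tfrac14\langle f,L_\nu f\rangle-\|f\|_2^2.$$
By (S1), the number of eigenvalues above $4$ is the largest dimension of a subspace of $\mathcal F$ on which $Q$ is positive definite.

For $f\in\mathcal F$, set $v_k=F_{N-1+k}$ and $v'_k=F_{N-1-k}$ for $k\ge0$. These are arbitrary finitely supported sequences, subject only to $v_0=v'_0$ and $v'_k=0$ for $k\ge N$. Since $w(t-2-k)=w(s+k)$, formula (2) gives
$$Q(f)=E_t(v)+E_s(v')-\frac{v_0^2}{4st}.\tag{9}$$

If $\rho(x)<\infty$, then $E_x(v)\le(\rho(x)-1)v_0^2$ for every $v$, by homogeneity and continuity. Consequently, for any $x>0$, the condition $v_1=0$ implies
$$E_x(v)=-v_0^2+E_{x+1}(0,v_2,\dots)\le-v_0^2.$$
There are three cases.

- If $s,t\ge\frac25$, then $Q\le0$ on $\{v_0=0\}$.
- If $t<\frac25$, then $\rho(s)<3$ by (6). Since $4st\le1$, on $\{v_1=0\}$ we get $Q\le(\rho(s)-2-\frac1{4st})v_0^2\le0$.
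- If $s<\frac25$, then in the same way $Q\le0$ on $\{v'_1=0\}$.

In each case $Q\le0$ on a subspace of codimension at most one. So at most one eigenvalue exceeds $4$.

### 3.3. When such an eigenvalue exists

Maximize (9) subject to $v_0=1$. We find that $L_\nu$ has an eigenvalue above $4$ if and only if $D_N(t)>0$, where
$$D_N(t)=\rho(t)+\rho_N(s)-2-\frac1{4st}=H(t)+\rho_N(s)-1-\frac1{4s}.$$
Clearly $D_1\le D_2\le\cdots$.

**The case $N=1$.** By Lemma 2, $D_1(t)=H(t)-1-\frac1{4(1-t)}$ is nonincreasing, and it is continuous and strictly decreasing on $(\frac25,1)$. By (6), $D_1(\frac12)>0>D_1(\frac35)$. So $D_1$ has a unique zero $t_1\in(\frac12,\frac35)$. It is positive before $t_1$ and negative after it. Put $\nu_1=t_1-1$.

It follows that $D_N(t)>0$ for all $N$ when $t\le\frac12$. From now on we only need to consider $s\le\frac12$.

**The case $N=2$.** Let $b=(\sqrt6-2)/4$, so that $b(b+1)=\frac18$. By (4), $\rho_2(s)=\infty$ for $s\le b$. For $s>b$,
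$$s\rho_2(s)=\frac s{c(s)}=\frac s2+\frac1{16(2b+1)}\Big(\frac b{s-b}+\frac{b+1}{s+b+1}\Big),$$
which is strictly convex. The function $sH(1-s)$ is also convex, being a product of two nonnegative, nondecreasing, convex functions. Hence
$$sD_2(1-s)=sH(1-s)+s\rho_2(s)-s-\tfrac14$$
is continuous and strictly convex on $(b,\frac12]$.

This function tends to $+\infty$ as $s\downarrow b$ and is positive at $s=\frac12$. It is negative at $s=\frac14$, because
$$D_2(\tfrac34)\le\tfrac{11}5+\tfrac56-\tfrac{10}3=-\tfrac3{10}.$$
So it has exactly two zeros $s_2\in(b,\frac14)$ and $s_3\in(\frac14,\frac12)$, and it is negative exactly between them. Put $\nu_2=-1-s_2$ and $\nu_3=-1-s_3$.

**The case $N\ge3$.** The test vector $v=(1,\frac65,\frac35,0,\dots)$ gives $\rho_3(s)\ge\frac6{25}+\frac9{25}w(s)$. Together with (5), this yields, for $0<s\le\frac12$,
$$D_N(1-s)\ge\Phi(s):=\Big[\frac2{3-4s}-\frac1{4-4s}\Big]+\Big[\frac{11}{100s}-\frac9{25(1+s)}\Big]-\frac{19}{25}.$$
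Both brackets have positive second derivative. For the second bracket, use $(1+s)^3\ge8s^3$. Furthermore,
$$\Phi(\tfrac14)=\tfrac{22}{375},\qquad\Phi'(\tfrac14)=\tfrac{146}{5625}.$$
By convexity, $\Phi(s)\ge\frac{22}{375}-\frac14\cdot\frac{146}{5625}>0$. Hence $D_N>0$ on all of $(0,1)$.

This proves part 2, apart from the statement about $\chi$.

### 3.4. The sign of $\chi$

We show that $\chi(\nu)$ has the same sign as $-D_N(t)$, and vanishes exactly when $D_N(t)$ does. This completes part 2. It also shows that $\nu_1,\nu_2,\nu_3$ are precisely the negative zeros of $\chi$.

Put $y_k=\chi(t-k)$. By (3),
$$y_{-1}+y_1=\Big(2+\frac1{4st}\Big)y_0,\qquad y_k+y_{k+2}=c(s+k)y_{k+1}\quad(k\ge0).$$
For $0\le k<N$, let $r_k=\rho_{N-k}(s+k)$. This is finite for $k\ge1$. Whenever $r_k$ is finite, put $z_k=y_{k+1}-r_ky_k$. Then $z_{N-1}=\chi(\nu)$, and
$$z_{k+1}=\big(c(s+k)-r_{k+1}\big)y_{k+1}-y_k\qquad(0\le k\le N-2).$$
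By (4), the right side equals $z_k/r_k$ when $r_k<\infty$. So every $z_k$ that is defined is a positive multiple of $\chi(\nu)$. We now use (7) in three cases.

- Suppose $D_N(t)<\infty$. Then $y_0>0$ and $y_{-1}=\rho(t)y_0$, so $z_0=-D_N(t)y_0$.
- Suppose $\rho(t)=\infty$. Then $y_0\le0<y_{-1}$. Also $s>\frac35$, so $r_0<3$. Hence $z_0=(2+\frac1{4st}-r_0)y_0-y_{-1}<0$.
- Suppose $\rho_N(s)=\infty$. Then $N\ge2$, $c(s)-r_1\le0$ and $t>\frac35$. So $y_0>0$ and $y_1=-D_1(t)y_0>0$. Hence $z_1=(c(s)-r_1)y_1-y_0<0$.

This proves the claim.

### 3.5. The norm

Let $N\ge2$ and $f=e_{N-2}+2e_{N-1}-e_N$. Since $s+t=1$,
$$\langle f,L_\nu f\rangle=-\frac1{1+s}-\frac8s-\frac5t<-(\sqrt8+\sqrt5)^2<-24=-4\|f\|_2^2.$$
Thus $\|L_\nu\|_2>4$ for $\nu<-1$. By part 2, the same holds for $-1<\nu<\nu_1$.

On $(-\frac12,0)$, every weight $w(n+\nu)$ is strictly decreasing in $\nu$. By (2), $\lambda_-$ is therefore strictly decreasing there, and it is continuous.

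At $\nu=-\frac14$ we have $\langle e_0,L_\nu e_0\rangle=-4$, and $e_0$ is not an eigenvector. So $\lambda_-(-\frac14)<-4$. At $\nu=-\frac13$, keeping the first two terms in (2) gives
$$\langle f,L_\nu f\rangle+4\|f\|_2^2\ge\tfrac72F_0^2-8F_0F_1+\tfrac{49}{10}F_1^2+4\sum_{n\ge2}f_n^2>0\qquad(f\ne0).$$
So $\lambda_-(-\frac13)>-4$.

Let $\nu_*\in(-\frac13,-\frac14)$ be the solution of $\lambda_-(\nu)=-4$. Part 3 now follows from part 2, (S1) and (S2).

### 3.6. Asymptotics of the eigenvalues

Let $\nu<-2$, and let $M\ge2$ be an integer nearest to $-\nu$. Put $\xi=\nu+M$, $x_n=n+\nu$ and $a_n=1/x_n$. Then $(L_\nu)_{mn}=a_ma_n\min(x_m,x_n)$, and
$$\min(x_m,x_n)=\min(x_m,\xi)+\min(x_n,\xi)-\xi+k_{mn}.$$
Here $k_{mn}=\min(|m-M|,|n-M|)$ if $(m-M)(n-M)>0$, and $k_{mn}=0$ otherwise. Therefore
$$L_\nu=a\eta^T+\eta a^T+B,\qquad B_{mn}=a_ma_nk_{mn},\qquad\eta_n=\begin{cases}1-\xi a_n/2,&n<M,\\ \xi a_n/2,&n\ge M.\end{cases}$$

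The matrix $B$ has two diagonal blocks, indexed by $n<M$ and $n>M$. Since $|x_n|\ge|n-M|/2$, in each block we have $0\le B_{mn}\le4/\max(|m-M|,|n-M|)$. So $\|B\|_2\le4\|L_1\|_2=16$.

The extreme spectral points of $a\eta^T+\eta a^T$ are $\langle a,\eta\rangle\pm\|a\|_2\|\eta\|_2$. They therefore differ from $\lambda_\pm(\nu)$ by at most $16$.

Let $A=\sum_{n<M}a_n=-\log M+O(1)$. With absolute implied constants,
$$\begin{aligned}\|a\|_2^2&=\frac{\pi^2}{\sin^2\pi\nu}+O(1/M)=\xi^{-2}+O(1),\\ \|\eta\|_2^2&=M-\xi A+\tfrac14\xi^2\|a\|_2^2=|\nu|+\tfrac14+O(|\xi|\log M),\\ \langle a,\eta\rangle&=A+\frac1{2\xi}+O(1)=-\log|\nu|+\frac\pi2\cot\pi\nu+O(1).\end{aligned}$$
The first two lines give
$$\|a\|_2\|\eta\|_2=\frac{\pi\sqrt{|\nu|+1/4}}{|\sin\pi\nu|}+O\Big(\frac{\log M}{\sqrt M}\Big).$$
Part 4 follows. ∎

## 4. Proof of Theorem B

Now let $\nu>0$. The entries of $L_\nu$ are positive and decreasing in $\nu$. So $\|L_\nu\|_p$ is nonincreasing in $\nu$, and (1) gives $\|L_\nu\|_p\ge pq$. The norm is also continuous in $\nu$ and at least $1/\nu$. Hence $\kappa(p)>0$, and $\|L_\nu\|_p=pq$ exactly when $\nu\ge\kappa(p)$.

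Since $L_\nu$ is symmetric, duality gives $\kappa(p)=\kappa(q)$. For upper bounds on the norm, it suffices to consider finitely supported $f\ge0$.

### 4.1. Comparison with $p=2$

For $x>0$ and $y\in\ell^2$, put
$$\mathcal D_x(y)=\sum_{n\ge0}\frac{(y_n-y_{n+1})^2}{w(n+x)},$$
and assume that this is finite. For finitely supported $g$ we have $\langle g,y\rangle=\sum_nG_n(y_n-y_{n+1})$. Cauchy–Schwarz, (2) and density give
$$\langle g,y\rangle^2\le\langle g,L_xg\rangle\,\mathcal D_x(y)\qquad(g\in\ell^2).\tag{10}$$
Taking $g=y$ shows that $\|y\|_2^2\le\|L_x\|_2\,\mathcal D_x(y)$.

We use the Stroock–Varopoulos inequality from the theory of Markov semigroups [6, 7]. In its elementary form it says that, for $\alpha,\beta\ge0$,
$$\delta(\alpha,\beta):=\frac{pq}4(\alpha^{2/p}-\beta^{2/p})(\alpha^{2/q}-\beta^{2/q})-(\alpha-\beta)^2\ge0.$$
This is Cauchy–Schwarz applied to $\int_\beta^\alpha\tau^{1/p-1/2}\,\tau^{1/q-1/2}\,d\tau$. It is strict when $p\ne2$ and $\alpha\ne\beta$.

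Let $f\ge0$ be finitely supported, and put $u=L_\nu f$ and $y=u^{p/2}\in\ell^2$. By (2), $F_n=(u_n-u_{n+1})/w(n+\nu)$. Summation by parts gives
$$\frac{pq}4\langle f,u^{p-1}\rangle=\frac{pq}4\sum_n\frac{(u_n-u_{n+1})(u_n^{p-1}-u_{n+1}^{p-1})}{w(n+\nu)}\ge\mathcal D_\nu(y)+\frac{\delta(y_0,y_1)}{w(\nu)}.\tag{11}$$
By Hölder's inequality,
$$\|u\|_p^p=\|y\|_2^2\le\|L_\nu\|_2\,\mathcal D_\nu(y)\le\frac{pq}4\|L_\nu\|_2\,\|f\|_p\|u\|_p^{p-1}.$$
This proves the upper bound in part 1. The last assertion of part 1 then follows from (S1) and (S2).

### 4.2. Strict inequality for $p\neq2$

Let $x\ge1$. By homogeneity, (8) gives
$$\tfrac14\langle g,L_xg\rangle\le\|g-be_0\|_2^2+(\rho(x)-1)b^2\qquad(g\in\ell^2,\ b\in\mathbb R).$$
The choice $b=g_0/\rho(x)$ yields $\frac14\langle g,L_xg\rangle\le\|g\|_2^2-g_0^2/\rho(x)$.

Take $g=y+y_0e_0/(\rho(x)-1)$. Then $\langle g,y\rangle$ and $\|g\|_2^2-g_0^2/\rho(x)$ both equal $\|y\|_2^2+y_0^2/(\rho(x)-1)$. So (10) gives
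$$4\mathcal D_x(y)\ge\|y\|_2^2+\frac{y_0^2}{\rho(x)-1}.$$

Apply this with $x=\nu+1$ to the sequence $(y_1,y_2,\dots)$, and insert the result in (11). We obtain
$$pq\,\langle f,u^{p-1}\rangle\ge\|u\|_p^p+R_\nu(y_0,y_1),$$
where
$$R_\nu(\alpha,\beta)=\Big[\frac{(\alpha-\beta)^2}{w(\nu)/4}+\frac{\beta^2}{\rho(\nu+1)-1}-\alpha^2\Big]+\frac{4\,\delta(\alpha,\beta)}{w(\nu)}.$$

Since $\chi(\nu_0)=0$, formula (7) shows that at $\nu=\nu_0$ the two positive denominators in the bracket sum to $1$. The bracket is then nonnegative by Cauchy–Schwarz, and it is positive when $\alpha=\beta>0$. When $\alpha\ne\beta$ and $p\ne2$, we have $\delta(\alpha,\beta)>0$.

So $R_{\nu_0}>0$ on the compact set $\{\alpha,\beta\ge0:\alpha^2+\beta^2=1\}$. By continuity and homogeneity, $R_\nu\ge0$ on $[0,\infty)^2$ for all $\nu$ near $\nu_0$. For those $\nu$, Hölder's inequality gives $\|u\|_p\le pq\|f\|_p$. This proves part 2.

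### 4.3. Asymptotics of $\kappa$: a necessary condition

By duality we may assume that $p<2$ and $P=q\to\infty$. Let $\nu=\kappa(p)$. We use quotients of gamma functions as test sequences, as was done in [2] for $p=2$.

For $0<\alpha<1/q$, define two sequences in $\ell^p$ by
$$u_n=\frac{\Gamma(n+\nu+\alpha)}{\Gamma(n+\nu+1)},\qquad f=(1-\alpha)\,(\nu u_0,\ \alpha u_0,\ \alpha u_1,\ \dots).$$
From $(n+\nu+1)u_{n+1}=(n+\nu+\alpha)u_n$ we get $F_n=(1-\alpha)(n+\nu)u_n$, and then $w(n+\nu)F_n=u_n-u_{n+1}$. By (2), $L_\nu f=u$. The inequality $\|u\|_p\le pq\|f\|_p$ therefore reads
$$\big[1-(pq\,\alpha(1-\alpha))^p\big]\|u\|_p^p\le\big(pq(1-\alpha)\nu u_0\big)^p.$$

Put $\alpha=1/q-\varepsilon$ and let $\varepsilon\downarrow0$. The bracket equals $p(q-p)\varepsilon+O(\varepsilon^2)$. Also $u_n=n^{\alpha-1}(1+O(1/n))$ uniformly in $\alpha$, so $\|u\|_p^p\sim1/(p\varepsilon)$. In the limit,
$$q-p\le\Big(q\,\frac{\Gamma(\nu+1/q)}{\Gamma(\nu)}\Big)^p.$$

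Take logarithms, multiply by $q/p=q-1$, and use that $\psi$ is increasing. This gives
$$-\psi(\nu+1/q)\le\log q-(q-1)\log\Big(1-\frac1{q-1}\Big)=\log q+1+O(1/q).$$
On $(0,1]$ we have $-\psi(x)=1/x+\gamma+O(x)$ and $\psi'(x)=O(x^{-2})$. It follows first that $1/\nu=O(\log q)$, and then that
$$-\psi(\kappa(p))\le\log q+1+O(q^{-1}\log^2q).\tag{12}$$

### 4.4. Asymptotics of $\kappa$: a sufficient condition

For $\nu>0$, put $r_n=(n+1)w(n+\nu)$. Then $r_n\le1/n$ for $n\ge1$. By (2) and Hardy's inequality in $\ell^q$,
$$\langle g,L_\nu f\rangle=\sum_nr_nF_n\,\frac{G_n}{n+1}\le p\,\|g\|_q\,\|(r_nF_n)\|_p.$$
So $\|L_\nu\|_p=pq$ as soon as
$$\sum_n(r_nF_n)^p\le q^p\sum_nf_n^p\tag{13}$$
holds for all finitely supported $f\ge0$. We split the sum at $K=\lfloor\sqrt q\rfloor$.

**The terms $n>K$.** We follow Elliott's proof of Hardy's inequality [3, Theorem 326], keeping the boundary term. Put $A_n=F_n/n$. For $n\ge2$ we have $f_n=nA_n-(n-1)A_{n-1}$, and Young's inequality gives
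$$A_n^p-qA_n^{p-1}f_n\le(q-1)\big((n-1)A_{n-1}^p-nA_n^p\big).$$
Sum over $n>K$ and use $qA_n^{p-1}f_n\le A_n^p/q+(qf_n)^p/p$. The result is
$$\sum_{n>K}(r_nF_n)^p\le\sum_{n>K}A_n^p\le q^p\sum_{n>K}f_n^p+qK^{1-p}F_K^p.$$

**The terms $n\le K$.** By homogeneity, it remains to show that
$$\sum_{n\le K}(r_nF_n)^p+qK^{1-p}\le q^p\sum_{n\le K}f_n^p\qquad\text{when }F_K=1.\tag{14}$$
Let $T=\sum_{n=1}^Kr_n$, and note that $q(p-1)=p$. We have $f_0\le1$ and $r_nF_n\le r_n\le1$ for $1\le n\le K$. Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, the left side of (14) is at most
$$q+p\Big(r_0^pf_0+T-\log K+\tfrac{p-1}2\log^2K\Big).$$
Using $e^x\ge1+x$, and with $0\log0=0$, the right side of (14) satisfies
$$q\sum_{n\le K}f_n(qf_n)^{p-1}\ge q+p\Big(\log q+\sum_{n\le K}f_n\log f_n\Big).$$
By Jensen's inequality,
$$r_0^pf_0-\sum_{n\le K}f_n\log f_n\le\log\big(e^{r_0^p}+K\big)\le r_0^p+Ke^{-r_0^p}.$$
Hence (14), and with it (13), holds whenever
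$$r_0^p+Ke^{-r_0^p}+T-\log K+\tfrac{p-1}2\log^2K\le\log q.\tag{15}$$

**Choice of $\nu$.** Restrict $\nu$ to the range $\log q\le-\psi(\nu)\le\log q+1$. Uniformly in this range, $r_0=w(\nu)=\log q+O(1)$. Therefore
$$r_0^p=r_0+O(q^{-1}\log^2q),\qquad Ke^{-r_0^p}=O(q^{-1/2}).$$
Moreover,
$$r_0+T=\sum_{n=0}^K\frac1{n+\nu}-\frac{K+1}{K+1+\nu}=\log K-\psi(\nu)-1+O(1/K).$$
So, for large $q$, the left side of (15) is at most $-\psi(\nu)-1+Cq^{-1/2}$, with an absolute constant $C$.

Thus (15) holds at the point $\nu$ where $-\psi(\nu)=\log q+1-Cq^{-1/2}$. Then $\kappa(p)\le\nu$, which means that
$$-\psi(\kappa(p))\ge\log q+1-Cq^{-1/2}.$$
Together with (12) and the expansion $-\psi(x)=1/x+\gamma+O(x)$, this proves part 3. ∎
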